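# Two rotating particles with Gaussian interaction in a two-dimensional harmonic trap: exact eigenenergy equation and convergence law of the oscillator basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two particles in a rotating two-dimensional harmonic trap, interacting through a Gaussian potential of strength $g_2$ and range $\sigma$. We show that the transcendental equation used so far for this system gives only one-sided bounds on the energies. We replace it by an exact equation, valid for every level, relative angular momentum and interaction strength. The new equation is a series of iterated integrals of one elementary function. Its remainder after $K+1$ orders is at most an explicit prefactor times $(e^2|g_2|/4K^2)^K$. We then obtain the asymptotic error of a diagonalization in $N$ oscillator states, including its prefactor. Contrary to the usual expectation for a Gaussian potential, this error is not exponential in $N$: its logarithm behaves as $-4\sigma\sqrt{2N\ln N}$. For repulsive interaction the convergence also stalls infinitely often. The critical Hilbert space for an accuracy $\tau$ has size $N_c\sim\ln^2(1/\tau)/[64\sigma^2\ln\ln(1/\tau)]$.

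## I. INTRODUCTION

Two trapped atoms form the simplest interacting system of ultracold-gas physics, and their spectrum is a benchmark for many-body calculations. The problem is exactly solvable for a regularized contact interaction [1] and for a step potential [2]. Exact diagonalization studies of planar gases often use a Gaussian interaction instead, because it is smooth and has an adjustable range.

For the Gaussian, Doganov *et al.* [3] derived an approximate transcendental equation at zero angular momentum. Hamid and Ahsan [4] extended it to rotating pairs and studied the size $N_c$ of the critical Hilbert space, beyond which the energy appears converged. Neither equation comes with an error estimate. For the one-dimensional oscillator with a Gaussian perturbation, Fassari *et al.* [5] approximated the two lowest levels through a Fredholm determinant. Without a trap, Trlifaj [6] reduced the attractive Gaussian well to a differential equation with retarded argument by a Laplace transformation.

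The convergence of the oscillator basis has been examined separately. For Gaussian potentials it is commonly taken to be exponential in the basis size (see the review in Ref. [7]). The rigorous results known to us give weaker rates, in the form of upper bounds for smooth potentials [8] and for functions analytic in a strip [9]. Boyd [10] obtained coefficient asymptotics for explicitly given functions. König *et al.* [11] derived ultraviolet corrections for separable interactions and treated local ones through a separable approximation. We know of no earlier determination of the true rate for a local Gaussian potential.

In the present work we obtain both the exact eigenenergy equation and the exact convergence law. The first carries the Laplace method of Ref. [6] over to the Jost function [12] of the trapped problem, and adds an explicit remainder bound. The second turns Landau's complex-turning-point idea [13] into a proof. All results are analytical.

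Section II introduces the model and presents the eigenenergy equation. Section III gives the convergence law and its consequences, and Sec. IV summarizes. The proofs are in Appendices A–D.

## II. THE SYSTEM AND THE HAMILTONIAN

We separate the center of mass and set $\hbar=\mu=\omega=1$, where $\mu$ is the reduced mass and $\omega$ the trap frequency. The relative motion is governed by $H-\Omega L_z$, with

$$
H=H_0+W,\qquad H_0=\tfrac12(\mathbf p^2+r^2),\qquad W=\lambda e^{-\kappa r^2},\qquad \kappa=\frac1{2\sigma^2},\qquad \lambda=\frac{g_2}{2\pi\sigma^2}. \tag{1}
$$

At angular momentum $l$ the rotation shifts every level by $-\Omega l$, so it suffices to find the eigenenergies $E$ of $H$. We take $g_2\neq0$ and write

$$
\ell=|l|,\qquad b=\ell+1,\qquad E=b+2\nu,\qquad \gamma=\frac\lambda2,\qquad \beta=\frac{|\gamma|}{\kappa}=\frac{|g_2|}{2\pi}.
$$

The radial oscillator states

$$
R_n(r)=\sqrt{\frac{2\,n!}{(n+\ell)!}}\;r^\ell e^{-r^2/2}L_n^\ell(r^2),\qquad \epsilon_n=2n+b,
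$$

are orthonormal with respect to $r\,dr$. A real normalized eigenfunction $R=\sum_n c_nR_n$ satisfies

$$
(\epsilon_n-E)\,c_n+\langle R_n|W|R\rangle=0. \tag{2}
$$

### A. The eigenenergy in the separable approximation

Replace $W$ by $W_1=W|R_0\rangle\langle R_0|W/\langle R_0|W|R_0\rangle$. Since

$$
\langle R_n|e^{-\kappa r^2}|R_0\rangle=\binom{n+\ell}{n}^{1/2}\kappa^n(1+\kappa)^{-n-b},
$$

the levels of $H_0+W_1$ are the roots of

$$
1+\frac{\gamma}{(1+\kappa)^{b}}\sum_{n=0}^\infty\binom{n+\ell}{n}\frac{(1+2\sigma^2)^{-2n}}{n-\nu}=0. \tag{3}
$$

For $\ell=0$ this is the Lerch equation of Ref. [3]. For general $\ell$ it is the main equation of Ref. [4], once the $n$-dependent binomial coefficient printed there outside the sum is put back inside.

The replacement $W\to W_1$ is Bazley's construction [14]. By the Schwarz inequality, $\langle\psi|W-W_1|\psi\rangle$ has the sign of $g_2$ and vanishes only for $\psi\propto R_0$. The state $R_0$ is an eigenfunction of neither Hamiltonian. The min–max principle then shows that the roots of Eq. (3) lie strictly below the true levels for $g_2>0$ and strictly above them for $g_2<0$. Equation (3) is therefore never exact.

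### B. The exact eigenenergy with the Gaussian potential

Define

$$
Q(t)=\frac{(1+t)^{\nu+\ell}\,(t+\kappa)^{\nu}}{t^{\nu+1}\,(1+t+\kappa)^{\nu+b}},\qquad G_0=1,\qquad G_j(t)=\int_t^\infty Q(t')\,G_{j-1}(t'+\kappa)\,dt'. \tag{4}
$$

For $\nu\ge0$ the outermost integral in $G_j(0)$ is understood as a finite part. That is, if its integrand is $t^{-\nu-1}\sum_m\phi_mt^m$ near $t=0$, the integral over a short interval $(0,\delta)$ means $\sum_m\phi_m\delta^{m-\nu}/(m-\nu)$. The inner integrals are ordinary ones.

**Result 1.** *For all $g_2$, $\sigma$ and $l$, the function*

$$
D(E)=\frac1{\Gamma(-\nu)}\sum_{j=0}^\infty\gamma^j\,G_j(0) \tag{5}
$$

*extends to an entire function of $E$. Its real zeros are simple and are exactly the eigenenergies.*

*Let $D_K$ be the sum over $j\le K$. Put $\delta=\frac14\min(1,\kappa)$, and let $d$ be the distance from $\nu$ to $\{0,1,2,\dots\}$. For real $E$ and $4K^2\ge|g_2|$,*

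$$
|D-D_{K+1}|\le\frac{2\beta^2}{|\Gamma(-\nu)|}\left(\frac2{\delta^2}\right)^{|\nu|}\left[\frac4d+\ln\Big(1+\frac{1+\kappa}\delta\Big)\right]\eta_K,\qquad \eta_K=\left(\frac{e^2|g_2|}{4K^2}\right)^{K}. \tag{6}
$$

*At $d=0$ the right-hand side is defined by continuity.*

The proof is given in Appendices A and B. As a check, $G_1(0)\simeq-(1+\kappa)^{-b}/\nu$ near $\nu=0$. Equation (5) thus reproduces the first-order energy $b+\lambda(1+\kappa)^{-b}$.

Because the zeros are simple, $D_{K+1}$ has a root within $O(\eta_K)$ of each level. Equation (6) also gives certified enclosures. If $D_{K+1}$ has opposite signs at two energies and exceeds the bound in modulus at both, a true level lies between them. For $\sigma\le1/\sqrt2$ and given $E$, the range enters the bound only through $\ln(5+2/\sigma^2)$.

## III. RESULTS AND DISCUSSION: THE CRITICAL HILBERT SPACE

Fix $g_2$, $\sigma$, $l$ and any level $E$. Let $E^{(N)}$ be the eigenvalue with the same index obtained by diagonalizing $H$ in the span of $R_0,\dots,R_{N-1}$. Put $\theta=0$ for attraction and $\theta=\pi/2$ for repulsion. For large $k>0$ define

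$$
\Lambda(k)=\ln\frac{k^2}{2|\lambda|}-2i\theta,\qquad w(k)=\sigma\sqrt{2\Lambda},\qquad S(k)=k\left[w-2\sigma F\Big(\frac w{2\sigma}\Big)\right]. \tag{7}
$$

Here $\operatorname{Re}w>0$, and $F(z)=e^{-z^2}\int_0^ze^{v^2}dv$ is Dawson's integral. From $F'=1-2zF$ one finds $S'(k)=w(k)$.

**Result 2.** *There is a constant $A\ne0$, real for $g_2<0$, such that as $n\to\infty$, with $k=2\sqrt n$,*

$$
c_n=k^{-3/2}\left\{\operatorname{Re}\big[A\,w^{-1/2}e^{-S}\big]+O\big(n^{-1/12}|w|^{-1/2}e^{-\operatorname{Re}S}\big)\right\}. \tag{8}
$$

*As $N\to\infty$, with $k=2\sqrt N$,*

$$
E^{(N)}-E=\frac{|A|^2e^{-2\operatorname{Re}S}}{16\,|w|^2}\left[\frac{|w|}{\operatorname{Re}w}+\cos\big(2\operatorname{Im}S+2\arg w-2\arg A\big)+O(N^{-1/12})\right]. \tag{9}
$$

The proof is given in Appendices C and D, and $A$ is expressed through the eigenfunction in Eq. (C9). In what follows $L=\operatorname{Re}\Lambda=\ln(4\pi\sigma^2N/|g_2|)$.

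*Attractive interaction.* Here $w$ and $S$ are real, and Eq. (9) reduces to

$$
E^{(N)}-E=\frac{A^2}{16\sigma^2L}\,e^{-2S}\left[1+O(N^{-1/12})\right].
$$

*Repulsive interaction.* Here $\operatorname{Im}S\sim-\pi\sigma\sqrt{2N/L}$, so the coefficients $c_n$ change sign infinitely often. The bracket in Eq. (9) oscillates between approximately $2$ and $|w|/\operatorname{Re}w-1\sim\pi^2/8L^2$. Its minimum is much larger than the error term, so Eq. (9) is a true asymptotic equivalence. The energy descends in a staircase and stalls whenever $c_N$ passes through zero. A small change of the energy between neighboring values of $N$ is therefore not a safe test of convergence.

*The rate.* Using $F(z)=1/(2z)+O(z^{-3})$, we obtain for both signs of $g_2$

$$
\ln\big(E^{(N)}-E\big)=-4\sigma\sqrt{2NL}\left[1-\frac1L+O(L^{-2})\right]. \tag{10}
$$

The error exceeds $e^{-cN}$ for every $c>0$ once $N$ is large. The geometric convergence of the series in Eq. (3) is thus a property of the separable approximation, and the full problem does not share it.

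*The size $N_c$.* No finite basis reaches $E$, so $N_c$ is meaningful only for a stated tolerance. Let $N_c(\tau)$ be the least $N$ with $E^{(N)}-E\le\tau$. Inverting Eq. (10) gives

$$
N_c(\tau)\sim\frac{\ln^2(1/\tau)}{64\,\sigma^2\,\ln\ln(1/\tau)},\qquad\tau\to0. \tag{11}
$$

To leading order this is independent of $g_2$, $l$ and the level. The factor $\sigma^{-2}$ is consistent with the decrease of $N_c$ with range observed in Ref. [4]. By comparison, Eq. (5) reaches the same accuracy with at most $[1+o(1)]\ln(1/\tau)/[2\ln\ln(1/\tau)]$ terms.

*Other dimensions.* The proof of Result 2 does not require integer $\ell$ and holds for real $\ell\ge-\frac12$. With $\lambda$ the height of the Gaussian, Eqs. (7)–(9) therefore also hold in three dimensions ($\ell\to l+\frac12$) and in one dimension ($\ell\to\mp\frac12$ for even and odd states).

## IV. SUMMARY AND CONCLUSION

We identified the transcendental equation of Refs. [3,4] as a strict one-sided bound and replaced it by the exact equation $D(E)=0$. The new equation covers all levels, angular momenta and couplings, and its truncations converge faster than exponentially with an explicit remainder.

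We also determined the asymptotic error of exact diagonalization in the oscillator basis. Equation (9) gives it in terms of known functions and one amplitude, real for attraction and complex for repulsion. It can therefore serve as an extrapolation formula.

Result 2 concerns fixed parameters and a basis of the trap frequency. We have not estimated how large $N$ must be before the asymptotic form sets in. Its extension to three or more particles remains open.

## Appendix A: Derivation of the eigenenergy equation

With $x=r^2$ and $R=r^\ell e^{-x/2}y(x)$, the radial equation becomes

$$
xy''+(b-x)y'+\nu y=\gamma e^{-\kappa x}y. \tag{A1}
$$

The regular solution with $y(0)=1$ is entire in $x$ and satisfies

$$
y(x)=1+\int_0^xdx_1\,x_1^{-b}e^{x_1}\int_0^{x_1}dx_2\,x_2^{\ell}e^{-x_2}\big(\gamma e^{-\kappa x_2}-\nu\big)\,y(x_2).
$$

Iteration gives $y=\sum_j\gamma^jy_j(x;\nu)$. The integration weights are positive, so for $x\ge0$ and complex $\nu$,

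$$
|y_j(x;\nu)|\le y_j(x;-|\nu|),\qquad \sum_j|\gamma|^jy_j(x;-|\nu|)\le M(|\nu|+|\gamma|,b,x)=O(x^Ce^x). \tag{A2}
$$

The derivative $y'$ is also $O(x^Ce^x)$. Here $M$ and, below, $U$ are Kummer's functions [15].

Let $U=U(-\nu,b,x)\sim x^\nu$. The perturbation in Eq. (A1) decays exponentially. The standard Volterra iteration from infinity therefore gives a solution $y_\infty$, entire in $\nu$, for which $y_\infty-U$ and $y_\infty'-U'$ are $O(e^{-\kappa x/2})$. Its multiples are the only solutions normalizable at infinity. Hence the $x$-independent Wronskian

$$
D=\frac{x^be^{-x}}{\Gamma(b)}\,(y_\infty y'-y_\infty'y)
$$

is entire in $\nu$ and vanishes exactly at the eigenenergies. At such a point $y_\infty=cy$ with $c\ne0$, and Green's identity gives

$$
\partial_\nu D=-\frac{c}{\Gamma(b)}\int_0^\infty x^\ell e^{-x}y^2\,dx\neq0 .
$$

The zeros are therefore simple.

Now consider $x^be^{-x}(Uy'-U'y)/\Gamma(b)$. It tends to $1/\Gamma(-\nu)$ as $x\to0$ and, by Eq. (A2), to $D$ as $x\to\infty$. Integrating its derivative, we obtain

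$$
D=\frac1{\Gamma(-\nu)}+\frac\gamma{\Gamma(b)}\int_0^\infty x^\ell e^{-(1+\kappa)x}\,U\,y\,dx. \tag{A3}
$$

By Eq. (A2), the series for $y$ may be integrated term by term.

For $\operatorname{Re}t>0$ define

$$
Y_j(t)=\frac1{\Gamma(b)}\int_0^\infty x^\ell e^{-(1+t)x}y_j(x)\,dx,\qquad Y_{-1}=0.
$$

Multiplying Eq. (A1) by $x^\ell e^{-(1+t)x}$ and integrating by parts gives

$$
-t(1+t)Y_j'(t)+(\nu-bt)Y_j(t)=Y_{j-1}(t+\kappa).
$$

Moreover, $t^bY_j\to y_j(0)=\delta_{j0}$ as $t\to\infty$. The solution is

$$
Y_j(t)=t^\nu(1+t)^{-\nu-b}\,G_j(t), \tag{A4}
$$

with $G_j$ as in Eq. (4).

For $\operatorname{Re}\nu<0$ we insert [15]

$$
U=\frac1{\Gamma(-\nu)}\int_0^\infty e^{-xt}\,t^{-\nu-1}(1+t)^{\nu+\ell}\,dt
$$

into Eq. (A3). The term of order $\gamma^{j+1}$ becomes

$$
\frac{\gamma^{j+1}}{\Gamma(-\nu)}\int_0^\infty t^{-\nu-1}(1+t)^{\nu+\ell}\,Y_j(t+\kappa)\,dt=\frac{\gamma^{j+1}G_{j+1}(0)}{\Gamma(-\nu)}. \tag{A5}
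$$

The finite part is the analytic continuation of this integral in $\nu$, and $1/\Gamma(-\nu)$ cancels its simple poles. This proves Eq. (5).

## Appendix B: Calculation of the remainder bound

Define $I_0=1$ and $I_j(u)=\int_u^\infty I_{j-1}(v+1)\,v^{-2}dv$. For $\nu\le0$ we have $0<Q(t)\le t^{-2}$, and hence

$$
0\le G_j(\kappa u)\le\kappa^{-j}I_j(u).
$$

Fix $\beta'>0$. For $v>1$ let $\xi(v)>0$ solve $\xi e^\xi=\beta'/(v-1)^2$, and put $\Theta(u)=\exp\int_u^\infty\xi(v)\,dv$. Since $\xi$ is decreasing,

$$
\xi(v)\,\Theta(v)\ge\xi(v+1)\,e^{\xi(v+1)}\,\Theta(v+1)=\beta'v^{-2}\,\Theta(v+1).
$$

Integration gives $\Theta(u)\ge1+\beta'\int_u^\infty\Theta(v+1)v^{-2}dv$ for $u\ge1$. By induction on the partial sums, $\sum_j\beta'^jI_j(1)\le\Theta(1)$. Computing the area under $\xi(v)$ along the other axis, we find

$$
\ln\Theta(1)=\int_0^\infty\sqrt{\beta'}\,\xi^{-1/2}e^{-\xi/2}\,d\xi=\sqrt{2\pi\beta'}.
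$$

Choose $\beta'=2K^2/\pi$, which is at least $\beta$ by assumption. Then

$$
\sum_{j\ge K}\beta^jI_j(1)\le(\beta/\beta')^Ke^{2K}=\eta_K. \tag{B1}
$$

Let $Z(t)=\sum_{j\ge K+1}\gamma^jY_j(t)$. Equation (A2) gives $|Y_j(t;\nu)|\le Y_j(\operatorname{Re}t;-|\nu|)$. We combine this with Eqs. (A4) and (B1), and with the inequalities $I_j(\frac12)\le2I_{j-1}(1)$ and $1+2/\kappa\le1/\delta$. The result is

$$
|Z(t)|\le Z_0\,(1+\operatorname{Re}t)^{-b}\quad\text{for }\operatorname{Re}t\ge\kappa/2,\qquad Z_0=2\beta\,\eta_K\,\delta^{-|\nu|}. \tag{B2}
$$

By Eq. (A5), $D-D_{K+1}$ equals $\gamma/\Gamma(-\nu)$ times the finite part of $\int_0^\infty t^{-\nu-1}\phi(t)\,dt$, where $\phi(t)=(1+t)^{\nu+\ell}Z(t+\kappa)$. We split this integral at $t=\delta$.

On the disc $|t|\le2\delta$ we have $\frac12\le|1+t|\le\min(\frac32,1+\frac\kappa2)$, so $|\phi|\le2^{|\nu|}\,2Z_0/\kappa$. Cauchy's estimate for the Taylor coefficients then gives

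$$
\Big|\sum_m\frac{\phi_m\delta^{m-\nu}}{m-\nu}\Big|\le\Big(\frac2\delta\Big)^{|\nu|}\frac{4Z_0}{\kappa d}.
$$

For $t\ge\delta$ the integrand is at most $(2/\delta)^{|\nu|}Z_0/[t(1+\kappa+t)]$ in modulus. Its integral is at most

$$
\Big(\frac2\delta\Big)^{|\nu|}\frac{Z_0}\kappa\ln\Big(1+\frac{1+\kappa}{\delta}\Big).
$$

Adding the two parts and using $|\gamma|/\kappa=\beta$ proves Eq. (6).

## Appendix C: Calculation of $c_n$ for large $n$

Here $E$ is an eigenenergy, and $y$ is rescaled so that $R$ is normalized. The positive constants $C$ and $c$ depend only on $g_2$, $\sigma$, $\ell$ and $E$. We write $X\asymp Y$ when $c\le X/Y\le C$.

### 1. Reduction to a Hankel transform

The Laguerre polynomials have the representation [16, Eq. (5.4.1)]

$$
e^{-r^2}r^\ell L_n^\ell(r^2)=\frac1{n!}\int_0^\infty e^{-t}\,t^{n+\ell/2}J_\ell(2r\sqrt t)\,dt.
$$

Inserting it in Eq. (2) and putting $t=k^2/4$, we get

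$$
(\epsilon_n-E)c_n=-\sqrt2\,[1+O(1/n)]\int_0^\infty T(k)\,\pi_n(k)\,dk, \tag{C1}
$$

$$
T(k)=\lambda\int_0^\infty e^{-\kappa r^2}y(r^2)\,r^{\ell+1}J_\ell(kr)\,dr .
$$

Here $\pi_n$ is the probability density proportional to $k^{2n+\ell+1}e^{-k^2/4}$. The factor $1+O(1/n)$ is $\Gamma(n+1+\ell/2)/\sqrt{n!(n+\ell)!}$.

To evaluate $T(k)$ we continue the eigenfunction to $\operatorname{Im}r>0$. Define

$$
\chi(r)=(-ir)^{\ell+1/2}e^{-r^2/2}y(r^2),\qquad \Phi(r)=p\int_0^re^{-\kappa z^2/2}dz,\qquad p=\sqrt{2|\lambda|}\,e^{i(\theta-\pi/2)}.
$$

Then $\chi(-\bar r)=\overline{\chi(r)}$, and

$$
\chi''=(\Phi'^2+q)\chi,\qquad q=r^2-2E+\frac{\ell^2-1/4}{r^2},
$$

$$
\Phi'(s+iv)=|p|\,e^{\kappa(v^2-s^2)/2}\,e^{i(\theta-\pi/2-\kappa sv)}. \tag{C2}
$$

Write $r_k=iw(k)=s_k+i\rho$. Equation (7) gives

$$
\kappa\rho s_k=\theta,\qquad e^{\kappa\rho^2/2}\asymp k,\qquad \Phi'(r_k)=-ik,\qquad \Phi''(r_k)=-\kappa wk,
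$$

$$
\Phi(r_k)+ikr_k=-S(k). \tag{C3}
$$

Thus $r_k$ is a saddle point of $\Phi(r)+ikr$, and $\rho\asymp\sqrt{\ln k}$.

### 2. A global bound

Put $B=|p|\int_0^\rho e^{\kappa v^2/2}dv\asymp k/\rho$. We claim that for all real $s$,

$$
|\chi(s+i\rho)|\le\exp\left\{e^{-\kappa s^2/2}B-\tfrac12s^2+C\rho(|s|+\rho)\right\}. \tag{C4}
$$

Suppose that $|\chi''|\le m(v)^2|\chi|$ on a vertical segment, with $m$ nondecreasing. Then $|\chi|+|\chi'|/m$ has logarithmic derivative at most $m$, so it grows by a factor of at most $\exp\int m\,dv$.

On the real axis, $y\propto y_\infty$ gives $|\chi|+|\chi'|\le C|s|^Ce^{-s^2/2}$ for $|s|\ge1$. Taking $m=C|s|$ carries this to height $v=1$ at the cost of a factor $e^{C|s|}$. For $|s|\le1$ the values at height 1 are bounded. On $1\le v\le\rho$ we take $m=|\Phi'(s+iv)|+C(|s|+v)$, which yields Eq. (C4). The same estimates apply at all intermediate heights.

### 3. The eigenfunction near the imaginary axis

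Write $\chi=e^{\kappa r^2/4}u$, and define $a_\pm$ by

$$
u=e^{\Phi}(a_++a_-),\qquad u'=\Phi'e^\Phi(a_+-a_-).
$$

The equation for $\chi$ becomes

$$
a_+'=h\,(a_++a_-),\qquad a_-'=-2\Phi'a_--h\,(a_++a_-),\qquad h=\frac{q-\kappa/2-\kappa^2r^2/4}{2\Phi'}. \tag{C5}
$$

Along a path on which $\operatorname{Re}\Phi$ does not decrease, Gronwall's inequality shows that $|a_+|+|a_-|$ grows by a factor of at most $\exp(2\int|h||dr|)$.

The imaginary axis is such a path, and on it $h=O(v^2e^{-\kappa v^2/2})$ for $v\ge1$. Hence $a_\pm$ are bounded there and

$$
a_+(iv)=a_\infty+O(ve^{-\kappa v^2/2})
$$

for some constant $a_\infty$. We now show that $a_\infty\ne0$.

For $g_2>0$, $\Phi(iv)$ is imaginary, $\Phi'(iv)$ and $u(iv)$ are real, and $u'(iv)$ is imaginary. Hence $|a_+|=|a_-|$ on the axis. Since $\operatorname{Re}\Phi$ is constant, Gronwall's inequality also applies in the reverse direction. It keeps $|a_+|$ bounded away from zero.

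For $g_2<0$, $\zeta=\Phi(iv)$ and $a_\infty$ are real. The function $u$ obeys $u_{\zeta\zeta}=(1+2h/\Phi')u$, and $h/\Phi'$ is integrable in $\zeta$ at infinity. Such an equation has a solution $u_-$ with $u_-\sim e^{-\zeta}$ and $du_-/d\zeta\sim-e^{-\zeta}$ [17, Chap. 6]. Its Wronskian with $u$ is $2a_\infty$. If $a_\infty=0$, then $u\propto u_-$ and $\chi(iv)\to0$. However, $X(v)=v^{-\ell-1/2}\chi(iv)$ satisfies

$$
(v^{2\ell+1}X')'=v^{2\ell+1}\big(2|\lambda|e^{\kappa v^2}+v^2+2E\big)X,\qquad X(0)\ne0 .
$$

The factor in parentheses is positive, because $E>-|\lambda|$. So $|X|$ increases, which contradicts $\chi(iv)\to0$.

Next let $0\le s\le s^*=(\theta+\pi/4)/(\kappa\rho)$, and join $i\rho/2$ to $s+i\rho$ by a straight segment. At a point $s'+iv$ of this segment, Eq. (C2) gives

$$
d\operatorname{Re}\Phi=|\Phi'|\cos(\kappa s'v+\vartheta-\theta)\,|dr|,\qquad \vartheta=\arctan(2s/\rho)=O(\rho^{-2}).
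$$

The argument of the cosine lies in $[-\theta,\pi/4+\vartheta]$, so $\operatorname{Re}\Phi$ does not decrease. On the segment,

$$
\int|h||dr|=O(\rho^3e^{-\kappa\rho^2/8})=O(k^{-1/5}).
$$

Integrating Eq. (C5), we obtain for $r=s+i\rho$

$$
\chi(r)=e^{\kappa r^2/4+\Phi(r)}\left\{a_\infty+O(k^{-1/5})+O\big(e^{-2\operatorname{Re}[\Phi(r)-\Phi(i\rho/2)]}\big)\right\}. \tag{C6}
$$

In particular, the expression in braces is bounded.

### 4. The saddle-point integral

We use $J_\ell=\frac12(H^{(1)}_\ell+H^{(2)}_\ell)$ and $H^{(1)}_\ell(ze^{i\pi})=-e^{-i\pi\ell}H^{(2)}_\ell(z)$. These turn $T(k)$ into half the integral over the whole real line, with $H^{(1)}_\ell$ in place of $J_\ell$. The bounds of part 2 allow us to shift the contour to $\operatorname{Im}r=\rho$. Hankel's asymptotic formula [15] then gives

$$
T(k)=\frac{\lambda}{\sqrt{2\pi k}}\int_{-\infty}^\infty e^{(1/2-\kappa)r^2}\chi(r)\,e^{ikr}\,[1+O(1/k)]\,ds,\qquad r=s+i\rho. \tag{C7}
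$$

The half-line $s<0$ contributes the complex conjugate of the half-line $s>0$. We divide the latter into three regions.

*(i) The region $s\ge s^*$.* We first note that

$$
\operatorname{Re}\Phi(r_k)=e^{-\kappa s_k^2/2}B\,[1+O(\rho^{-4})].
$$

For attraction this holds with no error term. For repulsion, integration first along the real axis and then vertically gives

$$
\operatorname{Re}\Phi(r_k)=\Phi(s_k)+|p|e^{-\kappa s_k^2/2}\int_0^\rho e^{\kappa v^2/2}\sin\frac{\pi v}{2\rho}\,dv .
$$

The estimate then follows from $0\le1-\sin(\pi v/2\rho)\le2(1-v/\rho)^2$ and $e^{\kappa v^2/2}\le e^{\kappa\rho^2/2}e^{-\kappa\rho(\rho-v)/2}$.

Since $s^{*2}-s_k^2\ge c\rho^{-2}$, we have in this region

$$
e^{-\kappa s^2/2}B\le\operatorname{Re}\Phi(r_k)-ck/\rho^3 .
$$

By Eq. (C4), the region contributes at most $\exp(-\operatorname{Re}S-ck/\rho^3+C\rho^2)$ to the integral.

*(ii) The region $0\le s\le s^*$ with $|s-s_k|\ge k^{-2/5}$.* On $[0,s^*]$, Eq. (C2) gives

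$$
\frac{d}{ds}\operatorname{Re}\Phi=-|\Phi'|\sin[\kappa\rho(s-s_k)],
$$

with $|\Phi'|\asymp k$ and $\kappa\rho|s-s_k|\le\pi/2$. Hence

$$
\operatorname{Re}\Phi(r)\le\operatorname{Re}\Phi(r_k)-ck\rho(s-s_k)^2 .
$$

By Eq. (C6), the region contributes at most $\exp(-\operatorname{Re}S-ck^{1/5}+C\rho^2)$.

*(iii) The window $|s-s_k|\le k^{-2/5}$.* Here $\operatorname{Re}\Phi(r)\asymp k/\rho$, while $\Phi(i\rho/2)=O(k^{1/4})$. The last term in Eq. (C6) is therefore negligible. Since $\Phi'''=O(k\rho^2)$,

$$
\Phi(r)+ikr=-S-\tfrac12\kappa wk\,(s-s_k)^2+O(\rho^2k^{-1/5}).
$$

The remaining factors in Eq. (C7) are constant up to a relative error $O(\rho k^{-2/5})$. The Gaussian integral equals $\sqrt{2\pi/(\kappa wk)}$ up to negligible tails. Because $\arg w\to0$, it is comparable to the integral of the modulus.

At the saddle point we have

$$
\lambda e^{-\kappa r_k^2}=-\tfrac12k^2,\qquad e^{\kappa r_k^2/4}=(|p|/k)^{1/2}e^{i\theta/2},\qquad e^{r_k^2/2}=e^{-w^2/2}.
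$$

There is one saddle point for attraction and a mirror pair for repulsion. Collecting the factors, we obtain

$$
T(k)=-2^{-3/2}k^{1/2}\left\{\operatorname{Re}\big[A\,w^{-1/2}e^{-w^2/2-S}\big]+O\big(k^{-1/6}|w^{-1/2}e^{-w^2/2-S}|\big)\right\}, \tag{C8}
$$

$$
A=2\sigma(2|\lambda|)^{1/4}a_\infty\quad(g_2<0),\qquad A=4\sigma(2\lambda)^{1/4}e^{i\pi/4}a_\infty\quad(g_2>0). \tag{C9}
$$

### 5. The average over $k$

The density $\pi_n$ has its maximum at $k_*=\sqrt{4n+2\ell+2}$. The second derivative of $\ln\pi_n$ is at most $-\frac12$ everywhere and equals $-1$ at $k_*$. Near $k_*$ the third derivative is $O(1/k_*)$. Writing $k=k_*+x$, we therefore have $\pi_n\le Ce^{-x^2/4}$ everywhere, and

$$
\pi_n=(2\pi)^{-1/2}e^{-x^2/2}\left[1+O(k_*^{-1}\ln^3k_*)\right]\quad\text{for }|x|\le\ln k_*.
$$

Equation (C8) and $S'=w$ give, for $k\ge1$,

$$
|T(k)|\le Ck^{1/2}\exp\left\{-\operatorname{Re}S(k_*)+C|x|\sqrt{\ln k_*}\right\}.
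$$

For $k\le1$ we have $T=O(k^\ell)$. The range $|x|>\ln k_*$ thus contributes only $O(e^{-\operatorname{Re}S(k_*)-c\ln^2k_*})$ to Eq. (C1). This is negligible, because $|e^{-w^2/2}|$ is a fixed power of $k$.

For $|x|\le\ln k_*$ we have $S(k)=S(k_*)+wx+O(x^2/k_*)$. The other factors in Eq. (C8) are constant up to a relative error $O(k_*^{-1}\ln k_*)$. The integral

$$
(2\pi)^{-1/2}\int_{-\infty}^{\infty} e^{-x^2/2-wx}\,dx=e^{w^2/2}
$$

cancels the factor $e^{-w^2/2}$. The integral of the modulus is $e^{\rho^2/2}\asymp|e^{w^2/2}|$, so the relative error stays $O(k_*^{-1/6})$.

Finally, $k_*=2\sqrt n+O(n^{-1/2})$ and $\epsilon_n-E=2n+O(1)$. Equation (C1) now yields Eq. (8).

## Appendix D: Calculation of the truncation error

Let $P$ project on $R_0,\dots,R_{N-1}$, and put $R_>=(1-P)R$. Since $(H-E)R=0$ and $P$ commutes with $H_0$,

$$
P(H-E)PR=-PWR_>, \tag{D1}
$$

$$
\langle PR|H-E|PR\rangle=\langle R_>|H-E|R_>\rangle=\Sigma_N+O(\|R_>\|^2),\qquad \Sigma_N=\sum_{n\ge N}(\epsilon_n-E)c_n^2. \tag{D2}
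$$

Write $PR=a\psi_N+\varphi$, where $\psi_N$ is the normalized eigenvector belonging to $E^{(N)}$ and $\varphi\perp\psi_N$. The exact radial levels are simple, and the truncated levels converge to them from above. For large $N$, all other truncated levels therefore stay a fixed distance from $E$.

Since $\|W\|=|\lambda|$, Eq. (D1) shows that both $\|P(H-E)\varphi\|$ and $\|\varphi\|$ are $O(\|R_>\|)$. Equation (D2) becomes

$$
a^2\,(E^{(N)}-E)=\Sigma_N+O(\|R_>\|^2),\qquad a^2=1+O(\|R_>\|^2).
$$

Using $\|R_>\|^2\le\Sigma_N/(\epsilon_N-E)$, we conclude that

$$
E^{(N)}-E=\Sigma_N\,[1+O(1/N)]. \tag{D3}
$$

Put $f(k)=Aw^{-1/2}e^{-S}$. Between consecutive values of $n$, $f$ changes by a factor $1+O(\rho/k)$. We insert Eq. (8) and replace the sum by an integral, with $dn=k\,dk/2$. This gives

$$
\Sigma_N=\frac18\int_{2\sqrt N}^\infty\left[|f|^2+\operatorname{Re}f^2+O(k^{-1/6}|f|^2)\right]dk .
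$$

Since $S'=w$ and $w'=O(1/k)$, one integration by parts gives

$$
\int_k^\infty|f|^2dk'=\frac{|A|^2e^{-2\operatorname{Re}S}}{2|w|\operatorname{Re}w}\,[1+O(1/k)],\qquad \int_k^\infty f^2dk'=\frac{A^2e^{-2S}}{2w^2}\,[1+O(1/k)].
$$

Substituting these into Eq. (D3) proves Eq. (9).
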